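\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{\textbf{Curved fronts for the canonical 2+1-dimensional Dym equation and its hierarchy. Global solution of moving boundary problems via Painlev\'e II reduction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of Stefan-type problems with curved fronts is solved exactly for the $2+1$-dimensional Dym equation of Konopelchenko and Dubrovsky. The solution is built on a Painlev\'e II transcendent and contains an arbitrary periodic function, the initial shape of the front. It is proved to be unique. Under an explicit sign condition, it exists for all time if and only if it is initially positive on the front, and the front then flattens exponentially. For fronts of small amplitude, existence and flattening are extended to every odd-order member of the $2+1$-dimensional Dym hierarchy.
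\end{abstract}

\section{Introduction}

Stefan-type problems for the $1+1$-dimensional Dym equation were solved by means of Painlev\'e II in \cite{R15}, and its Camassa--Holm type extension was treated in \cite{R17}. The integrable Dym equation in $2+1$ dimensions is due to Konopelchenko and Dubrovsky \cite{KD}. Its reciprocal link with Kadomtsev--Petviashvili (KP) theory was found in \cite{R87}. The corresponding hierarchies and their links were developed in \cite{KO,OR}, and a recent account is \cite{PZ}. Exact solutions were obtained by $\bar\partial$-dressing in \cite{DK}, an invariance was applied to initial/boundary value problems in \cite{RSV}, and an integrable extension was constructed in \cite{KRA}.

The work closest to the present paper is that of Rogers and Amster \cite{RA} and of Rogers and Carillo \cite{RC}, on moving boundaries for two variants of the $2+1$-dimensional equation. In both, the solution depends on $x$ and $y$ only through $x+\alpha^*y$. The front is therefore a straight line, and the boundary constants are read off from a similarity solution. Uniqueness is not addressed. The passage to $2+1$-dimensional hierarchies is left as an open problem in \cite{RC}.

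Here, the canonical equation itself is treated, and the front $x=S(y,t)$ is curved. Scaling symmetry is imposed only on an associated modified KP field, after which the Dym equation reduces to a linear system on a Painlev\'e II background. The boundary constants and the initial front are prescribed. Theorem~1 gives the exact solution, its uniqueness, a criterion for global existence and the rate at which the front flattens. Theorem~2 provides global solutions with curved fronts for all odd-order members of the Dym hierarchy.

The reciprocal link is that of \cite{R87,OR}, and the linear system is equivalent to the Painlev\'e II Lax pair of Flaschka and Newell \cite{FN}. The positivity proof uses the connection between Dirichlet-to-Neumann maps and complete Bernstein functions, which comes from Krein's theory of strings (see \cite{SSV,KM}). The uniqueness proof uses a weighted energy of Kato's type \cite{Kato}.

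\section{A Painlev\'e II Reduction with Transverse Structure}

With $q=-\partial_x^{-1}(r_y/r^2)$, the equation of \cite{KD} reads
\begin{equation}\label{dym}
r_t+r^3r_{xxx}-\frac3r\,(r^2q)_y=0,\qquad q_x=(1/r)_y .
\end{equation}
Let $\phi(X,y,t)$ be smooth with $\phi_X>0$, and set
\begin{equation}\label{rec}
x=\phi(X,y,t),\qquad r=\phi_X,\qquad q=-\phi_y/\phi_X .
\end{equation}
Then $X_x=1/r$ and $X_y=q$, so the second equation in \eqref{dym} holds. Write $\partial=\partial_X$ and
\begin{equation}\label{MA}
\begin{gathered}
M=\partial^2+2w\partial,\qquad U=w_X+w^2,\\
A=-4(\partial+w)M+2U\partial=-4\partial^3-12w\partial^2-6U\partial .
\end{gathered}
\end{equation}
Functions $w$ and $h$ are defined in terms of $\phi$ by
\begin{equation}\label{wh}
\phi_y=M\phi,\qquad \phi_t=A\phi-6h\phi_X .
\end{equation}
The first relation is equivalent to
\begin{equation}\label{rq}
r_x+q=-2w .
\end{equation}
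The reciprocal link of \cite{R87,OR} is needed in the following form.

\begin{lemma}\label{link}
The pair \eqref{rec} solves \eqref{dym} if and only if $h_X=w_y$. In that case
\begin{equation}\label{mkp}
K:=w_t+w_{XXX}-6w^2w_X+3h_y+6hw_X=0 .
\end{equation}
\end{lemma}

\begin{proof}
One has $[M,\partial+w]=U_X$ and, for any function $h$,
\[
[M,h\partial]=2h_X\partial^2+(h_{XX}+2wh_X-2hw_X)\partial .
\]
These give $[M,A]=2(w_{XXX}-6w^2w_X)\partial$. Hence, with $D=w_y-h_X$,
\begin{equation}\label{C1}
\mathcal C:=[\partial_y-M,\ \partial_t-A+6h\partial]=12D\,\partial^2+(2K+6D_X+12wD)\,\partial .
\end{equation}
Both operators in the bracket annihilate $1$ and $x=\phi$. Since $\partial=r\partial_x$, in the variables $(x,y,t)$ they become
\[
\partial_y-r^2\partial_x^2,\qquad \partial_t+4r^3\partial_x^3+6r^2(r_x-q)\partial_x^2 .
\]
Their commutator is
\[
12r^2(r_y+r^2q_x)\,\partial_x^3+\Big[2rr_t+2r^4r_{xxx}+6\big(r^2(r_x-q)\big)_y+6(r^4q_x)_x\Big]\partial_x^2 .
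\]
As $r^2q_x=-r_y$, this reduces to
\begin{equation}\label{C2}
\mathcal C=2r\Big[r_t+r^3r_{xxx}-\frac3r(r^2q)_y\Big]\partial_x^2 .
\end{equation}
The leading coefficients in \eqref{C1} and \eqref{C2} show that \eqref{dym} is equivalent to $D=0$. Then $\mathcal C=0$, whence $K=0$.
\end{proof}

The symmetry ansatz is now imposed on $w$ and $h$ alone, namely
\begin{equation}\label{ans}
h=0,\qquad w=\tau^{-1/3}W(z),\qquad z=X\tau^{-1/3},\qquad \tau=t+a,\quad a>0 .
\end{equation}
Equation \eqref{mkp} integrates to
\begin{equation}\label{P2}
W''=2W^3+\tfrac13zW+\tfrac13\nu,\qquad \nu\in\mathbb R .
\end{equation}
With $z=3^{1/3}\zeta$ and $W=3^{-1/3}Y(\zeta)$, this is the Painlev\'e II equation $Y''=2Y^3+\zeta Y+\nu$. For such $w$ the operators $\partial_y-M$ and $\partial_t-A$ commute. By Lemma~\ref{link}, every solution of the \emph{linear} system
\begin{equation}\label{lin}
\phi_y=M\phi,\qquad \phi_t=A\phi
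\end{equation}
with $\phi_X>0$ gives a solution of \eqref{dym}. The transcendent is selected as follows.

\begin{lemma}\label{bvp}
For any $\gamma>0$ and $H,\nu\in\mathbb R$, equation \eqref{P2} has exactly one bounded real solution on $[\gamma,\infty)$ with $W(\gamma)=H$. It satisfies $W=-\nu/z+O(z^{-4})$ and $W'=O(z^{-2})$, and each of its derivatives grows at most polynomially.
\end{lemma}

\begin{proof}
Choose $C\ge|H|$ with $6C^3\ge|\nu|$. The constants $-C$ and $C$ are lower and upper solutions for the problem with $W(\gamma)=H$, $W(L)=0$. A solution therefore lies between them \cite{DH}. The Arzel\`a--Ascoli theorem gives a bounded solution on $[\gamma,\infty)$ as $L\to\infty$. The difference $d$ of two solutions obeys $d''=c(z)d$ with $c\ge z/3>0$ and $d(\gamma)=0$, so it is either zero or unbounded.

The bounded function $V=W+\nu/z$ satisfies
\[
V''-(z/3+b)V=2(\nu-\nu^3)z^{-3},\qquad b=2(W^2-\nu W/z+\nu^2/z^2)\ge0 .
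\]
For $z\ge\max(\gamma,5)$ and $C_1,\varepsilon>0$, the function $B=C_1z^{-4}+\varepsilon z$ satisfies $B''-(z/3+b)B\le-C_1z^{-3}/6$. The maximum principle gives $|V|\le B$ for some $C_1$ independent of $\varepsilon$. Thus $V=O(z^{-4})$. It follows that $V''=O(z^{-3})$ and, by interpolation on unit intervals, $V'=O(z^{-3})$. Higher derivatives of $W$ are polynomials in $z,W,W'$.
\end{proof}

\head{The Planar Solution}

Henceforth $W$ is as in Lemma~\ref{bvp}, with $\nu>-1/2$. Put $\Gamma(t)=\gamma\tau^{1/3}$, $\Gamma_0=\Gamma(0)$, $n=(2\nu+1)/3$ and
\begin{equation}\label{P}
P(z)=z^{2\nu}\exp\Big(2\int_z^\infty\big(W(s)+\nu/s\big)ds\Big),\qquad \sigma_\pm=2W^2\pm2W'+\frac z3 .
\end{equation}
Then $P'=-2WP$, and \eqref{P2} gives
\begin{equation}\label{sig}
(\sigma_+P)'=nP,\qquad (\sigma_-/P)'=\frac{1-2\nu}{3P}.
\end{equation}
Accordingly, the functions
\begin{equation}\label{phi0}
\phi_0=n^{-1}\tau^n\sigma_+(z)P(z),\qquad r_0=\partial_X\phi_0=\tau^{2\nu/3}P(z)
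\end{equation}
satisfy $M\phi_0=0$ and $\partial_t\phi_0=2Ur_0=A\phi_0$. The ratio $r_0/X^{2\nu}$ lies between two positive constants for $X\ge\Gamma(t)$, $t\ge0$. In the original variables, this is a similarity solution $\bar r(x,t)$ of the kind used in \cite{R15}. Its front is $x=S_0(t):=\phi_0(\Gamma(t),t)$. The inverse function of $\phi_0$ is denoted by $\bar X(x,t)$.

\head{The Transverse Modes}

Let $Q=W'+W^2=O(z^{-2})$ and $\eta(z)=\int_z^\infty|Q|$. For $\re\kappa>0$, the Jost function $g$ is defined by
\begin{equation}\label{jost}
g(z,\kappa)=1+\int_z^\infty\frac{1-e^{-2\kappa(s-z)}}{2\kappa}\,Q(s)\,g(s,\kappa)\,ds .
\end{equation}
The fraction is bounded by $1/|\kappa|$, so iteration converges. It shows that $g$ is holomorphic in $\kappa$ and that
\begin{equation}\label{gb}
g_{zz}-2\kappa g_z=Qg,\qquad |g-1|\le e^{\eta/|\kappa|}-1,\qquad |g_z|\le\eta\,e^{\eta/|\kappa|}.
\end{equation}
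For fixed $\kappa$ one has $g_z=-\int_z^\infty e^{-2\kappa(s-z)}Qg\,ds=O(z^{-2})$. Also $g_\kappa\to0$ as $z\to\infty$, by Cauchy's estimate. Define
\begin{equation}\label{E}
E(X,t;\kappa)=r_0^{1/2}\,e^{-\kappa X+4\kappa^3\tau}\,g(z,\kappa\tau^{1/3}),\qquad
F(z,\kappa)=P^{1/2}e^{-\kappa z}g(z,\kappa),
\end{equation}
so that $E=\tau^{\nu/3}e^{4\kappa^3\tau}F(z,\kappa\tau^{1/3})$.

\begin{lemma}\label{modes}
(i) $ME=\kappa^2E$ and $E_t=AE$. At fixed $t$, every solution of $M\psi=\kappa^2\psi$ of at most polynomial growth is a multiple of $E$.

(ii) $F(\gamma,\kappa)$ and $F_z(\gamma,\kappa)$ do not vanish. With $\lambda=\kappa^2$,
\begin{equation}\label{Lam}
\Lambda(\lambda):=-\lambda\,\frac{F(\gamma,\kappa)}{F_z(\gamma,\kappa)}=c_0+\int_{(0,\infty)}\frac{\lambda}{\lambda+s}\,d\mu(s),
\end{equation}
where $c_0\ge0$ and $\mu$ is a nonnegative measure with $\int(1+s)^{-1}d\mu<\infty$.
\end{lemma}

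\begin{proof}
(i) The identity $r_0^{-1/2}Mr_0^{1/2}=\partial^2-U$ and \eqref{gb} give $ME=\kappa^2E$. Reduction of order gives a second solution asymptotic to $r_0^{1/2}e^{\kappa X}$, which proves the last assertion. Since $\partial_t-A$ commutes with $M$, the function $E_t-AE$ solves the same equation. As $X\to\infty$,
\[
\partial_t\log r_0=\frac{2(\nu+zW)}{3\tau}\to0,\qquad
\partial_t\,g(z,\kappa\tau^{1/3})=\frac{\kappa\tau^{1/3}g_\kappa-zg_z}{3\tau}\to0,\qquad \frac{E_X}{E}\to-\kappa .
\]
Thus $E_t/E$ and $AE/E=(2U-4\kappa^2)E_X/E-4\kappa^2w$ both tend to $4\kappa^3$. Hence $E_t-AE=o(E)$, and so it vanishes.

(ii) Multiplication of $(F_z/P)_z=\lambda F/P$ by $\bar F$ and integration yield
\[
-\frac{\bar FF_z}{P}\Big|_{z=\gamma}=I_1+\lambda I_2,\qquad
I_1=\int_\gamma^\infty\frac{|F_z|^2}{P}\,dz>0,\quad I_2=\int_\gamma^\infty\frac{|F|^2}{P}\,dz>0 .
\]
This is nonzero because $\lambda\notin(-\infty,0]$. Moreover,
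\[
\Lambda=P(\gamma)\,\big(\lambda I_1+|\lambda|^2I_2\big)\big/|F_z(\gamma,\kappa)|^2 .
\]
So $\Lambda$ is holomorphic off $(-\infty,0]$, is positive on $(0,\infty)$ and satisfies $\im\lambda\cdot\im\Lambda\ge0$. In particular it is nondecreasing on $(0,\infty)$, and $\Lambda(0+)$ exists. Any function with these properties is a complete Bernstein function, that is, it equals the right-hand side of \eqref{Lam} plus a term $c_1\lambda$ with $c_1\ge0$ \cite[Theorem 6.2 and Remark 6.4]{SSV}. Here $c_1=0$, since $\Lambda\sim\lambda^{1/2}$ as $\lambda\to+\infty$ by \eqref{gb}.
\end{proof}

\section{A Class of Moving Boundary Problems with Curved Fronts}

Let $\omega>0$ and $y\in\T=\mathbb R/(2\pi/\omega)\mathbb Z$. A function is called \emph{rapidly decreasing} if it and each of its derivatives decay faster than every power of $x$ (or of $X$), uniformly in $y$ and on compact time intervals. Throughout, $\partial_x^{-1}=-\int_x^\infty$ and $q=\partial_x^{-1}(1/r)_y$. Equation \eqref{dym} is then the conservation law
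\begin{equation}\label{flux}
(1/r)_t+j_x=0,\qquad j=\tfrac12r_x^2-rr_{xx}-\tfrac92q^2+3\,\partial_x^{-1}(q/r)_y .
\end{equation}

A smooth front $S(y,t)$ and a smooth positive solution $r$ of \eqref{dym} in $x\ge S(y,t)$ are sought, subject to the following conditions.
\begin{description}
\item[I] The Stefan-type condition $\ j=S_t/r-\tfrac13\gamma(t+a)^{-2/3}\ $ holds on $x=S(y,t)$.
\item[II] The condition $\ r_x+q=-2H(t+a)^{-1/3}\ $ holds on $x=S(y,t)$.
\item[III] The difference $r-\bar r$ is rapidly decreasing as $x\to\infty$.
\end{description}

Under III, the reciprocal coordinate is defined by $X=\bar X+\partial_x^{-1}(1/r-1/\bar r)$ for large $x$, and is continued to the front by $X_x=1/r$. By \eqref{rq}, $-\bar X_t=2U$ is the flux $j$ of $\bar r$. Therefore
\begin{equation}\label{dX}
dX=r^{-1}dx+q\,dy-j\,dt .
\end{equation}
Let $\phi$ be the inverse function of $X$. The functions $r_0^{\pm1}$ and their derivatives grow at most polynomially, and $\phi_0\sim X^{2\nu+1}/(2\nu+1)$. The mean value theorem and the chain rule thus show that III, with this normalisation of $X$, is equivalent to rapid decrease of $\phi-\phi_0$.

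The initial front is given by a smooth real function of zero mean,
\[
f(y)=\sum_k f_ke^{iky},
\]
where here and below sums run over $k\in\omega\mathbb Z\setminus\{0\}$.
\begin{description}
\item[IV] At $t=0$ one has $S=S_0(0)+f(y)$, $X=\Gamma_0$ on the front, and $r_x+q=-2a^{-1/3}W(Xa^{-1/3})$ throughout the region.
\end{description}
Thus $r_x+q$ initially has the same profile in $X$ as in the planar state. As with a similarity solution, $r(x,y,0)$ is not a free datum: it will be seen that IV determines it from $f$.

Let $\kappa_k=\sqrt{ik}$ with $\re\kappa_k>0$, and set
\begin{equation}\label{sol}
\phi=\phi_0(X,t)+\sum_k f_k\,e^{iky}\,\frac{E(X,t;\kappa_k)}{E(\Gamma_0,0;\kappa_k)},\qquad X\ge\Gamma(t).
\end{equation}
The associated front $S=\phi(\Gamma(t),y,t)$ is
\begin{equation}\label{front}
S=S_0(t)+\Big(\frac\tau a\Big)^{\nu/3}\sum_k f_k\,
\frac{g(\gamma,\kappa_k\tau^{1/3})}{g(\gamma,\kappa_ka^{1/3})}\,
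e^{iky-\kappa_k(\Gamma(t)-\Gamma_0)+4\kappa_k^3t},
\end{equation}
and the initial value of $r=\phi_X$ on it is
\begin{equation}\label{R}
R(y)=a^{2\nu/3}P(\gamma)+a^{-1/3}\sum_k f_k\,e^{iky}\,\frac{F_z(\gamma,\kappa_ka^{1/3})}{F(\gamma,\kappa_ka^{1/3})}.
\end{equation}

\begin{theorem}
Let $a,\gamma,\omega>0$, $\nu>-1/2$, $H\in\mathbb R$ and $f$ be given, and put
\[
\sigma=2H^2-2W'(\gamma)+\gamma/3 .
\]
\begin{enumerate}
\item[(a)] On any interval $0\le t<T$, problem {\rm I--IV} for \eqref{dym} has at most one solution. If it exists, it is given by \eqref{rec}, \eqref{sol} and \eqref{front}, and $R>0$.
\item[(b)] If $\sigma\ge0$, the solution exists for all $t\ge0$ if and only if $R>0$. It then obeys
\begin{equation}\label{bounds}
\frac{\min R}{r_0(\Gamma_0,0)}\le\frac{r}{r_0(X,t)}\le\frac{\max R}{r_0(\Gamma_0,0)} .
\end{equation}
The condition $\sigma\ge0$ holds for all $\gamma$ and $H$ when $\nu\ge1/2$. It also holds when $H\ge0$ and $6H^3+\gamma H+\nu\ge0$.
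\item[(c)] Whatever the sign of $\sigma$, the solution exists for all $t\ge0$ if $\sum|k|^{1/2}|f_k|$ is sufficiently small.
\item[(d)] Every global solution satisfies $|S(y,t)-S_0(t)|\le C\,e^{-2\sqrt2\,\omega^{3/2}t}\sum|f_k|$, with $C$ independent of $f$.
\end{enumerate}
\end{theorem}

The proof is given in three steps.

\head{Convergence and the Boundary Conditions}

One has $\re\kappa_k=(|k|/2)^{1/2}$ and $\re 4\kappa_k^3=-2\sqrt2\,|k|^{3/2}$. The numbers $g(\gamma,\kappa_ka^{1/3})$ are nonzero by Lemma~\ref{modes} and tend to $1$ as $|k|\to\infty$. Hence \eqref{gb} gives
\begin{equation}\label{est}
\frac{|E(X,t;\kappa_k)|+|k|^{-1/2}|E_X(X,t;\kappa_k)|}{|E(\Gamma_0,0;\kappa_k)|}
\le C\,X^{\nu}\,e^{-(\omega/2)^{1/2}(X-\Gamma_0)}\,e^{-2\sqrt2\,|k|^{3/2}t}
\end{equation}
for $X\ge\Gamma(t)$ and $t\ge0$, with $C$ independent of $k$, $X$ and $t$.

By Lemma~\ref{modes}(i), any derivative of $E$ is a combination of $E$ and $E_X$ whose coefficients are polynomial in $k$ and in $w$ and its derivatives. Since $f$ is smooth, the series \eqref{sol} converges with all derivatives, and $\phi-\phi_0$ is rapidly decreasing. The sum is real because $\kappa_{-k}=\bar\kappa_k$. It solves \eqref{lin} because $\kappa_k^2=ik$.

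Suppose that $\phi_X>0$. Then $\phi$ maps $X\ge\Gamma(t)$ onto $x\ge S(y,t)$, and \eqref{dym} and III hold. By \eqref{dX}, condition I states that
\begin{equation}\label{level}
\frac{d}{dt}X(S(y,t),y,t)=\dot\Gamma(t),
\end{equation}
which is true since $X=\Gamma$ on the front. Conditions II and IV follow from \eqref{rq}, \eqref{ans} and \eqref{front}.

Existence is thereby reduced to the positivity of $u=\phi_X/r_0$. Estimate \eqref{est} gives $|u-1|\le C\sum|k|^{1/2}|f_k|$ for all $t\ge0$, which proves (c). At $X=\Gamma(t)$ it gives the bound in (d) for the front \eqref{front}.

\head{Positivity without a Smallness Assumption}

Since $\phi_X=r_0u$ and $\phi_y=M\phi=r_0u_X$, the second equation in \eqref{lin} reads
\[
\phi_t=r_0\,(2Uu-4u_y-4wu_X).
\]
Differentiate $\phi_y$ and $\phi_t$ in $X$, and use $\partial_Xr_0=-2wr_0$ and $\partial_tr_0=\partial_X(2Ur_0)$. This gives
\begin{align}
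u_y&=u_{XX}-2wu_X,\label{uy}\\
u_t&=2(w^2-w_X)u_X-4u_{Xy}+4wu_y .\label{ut}
\end{align}

The mean of $u$ in $y$ is $1$. Let $u_k(t)$ be the Fourier coefficients of $u(\Gamma(t),\cdot,t)-1$. The $k$th mode of $u$ is a multiple of $E_X/r_0$, and $(E_X/r_0)_X=ikE/r_0$. On the front, its $X$-derivative is therefore $-\tau^{-1/3}\Lambda(ik\tau^{2/3})u_k$. Also $2(w^2-w_X)+\dot\Gamma=\sigma\tau^{-2/3}$ there. Thus \eqref{ut} yields
\begin{equation}\label{uk}
\dot u_k=\tau^{-1}\,\Theta(ik\tau^{2/3})\,u_k,\qquad \Theta(\lambda)=(4\lambda-\sigma)\Lambda(\lambda)+4H\lambda .
\end{equation}
By \eqref{Lam},
\begin{equation}\label{LK}
\Theta(\lambda)=-\sigma c_0+4(H+c_0)\lambda+\int\Big[4\lambda+(4s+\sigma)\Big(\frac{s}{s+\lambda}-1\Big)\Big]d\mu(s),
\end{equation}
and this formula also defines $\Theta(0)$.

Let $\mathcal P$ be the set of sequences $\big(\int_\T e^{-iky}d\rho\big)_{k\in\omega\mathbb Z}$, where $\rho$ is a nonnegative measure of mass at most $1$. It is closed under products, by convolution, and under pointwise limits, by weak-$*$ compactness. Hence
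\[
\mathcal G=\{\theta:\ (e^{c\theta_k})_k\in\mathcal P\ \text{for all }c\ge0\}
\]
is a convex cone, closed under pointwise limits. It contains the constant sequence $-1$ and the sequences $\pm ik$. It also contains $s/(s+ik)-1$ for each $s>0$. Indeed, $s/(s+ik)=\int_0^\infty e^{-iky}se^{-sy}dy$ comes from a probability measure, and so does
\[
e^{c(s/(s+ik)-1)}=e^{-c}\sum_{l\ge0}\frac{c^l}{l!}\Big(\frac s{s+ik}\Big)^l .
\]

If $\sigma\ge0$, then \eqref{LK} shows that $\big(\Theta(ik\tau^{2/3})\big)_k\in\mathcal G$ for every $\tau$. The same is true of its integral against $d\tau/\tau$ over $[a,t+a]$. By \eqref{uk}, there is a nonnegative measure $\rho_t$ of mass at most $1$ such that
\begin{equation}
u(\Gamma(t),\cdot,t)-1=\rho_t*\big(u(\Gamma_0,\cdot,0)-1\big).
\end{equation}

Let $u_-$ and $u_+$ be the minimum and maximum of $u(\Gamma_0,\cdot,0)=R/r_0(\Gamma_0,0)$. As $u_-\le1\le u_+$, it follows that $u_-\le u\le u_+$ on the front for all $t\ge0$. At fixed $t$, equation \eqref{uy} is parabolic, and $u$ is periodic in its time-like variable $y$. By the weak maximum principle, the extrema of $u$ on $[\Gamma,L]\times\T$ are attained at $X=\Gamma$ or $X=L$. Since $u\to1$ as $X\to\infty$, the bounds \eqref{bounds} hold everywhere. Thus $R>0$ implies global existence. The converse is contained in (a).

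It remains to check the stated cases of $\sigma=\sigma_-(\gamma)\ge0$. If $\nu\ge1/2$, then $\sigma_-/P$ is nonincreasing by \eqref{sig} and positive for large $z$, so $\sigma>0$. If $H\ge0$ and $6H^3+\gamma H+\nu\ge0$, then $W''>0$ wherever $W>H$. Boundedness of $W$ forces $W'(\gamma)\le0$, and again $\sigma>0$.

\head{Uniqueness}

Take any solution of I--IV, with no symmetry assumed. By \eqref{level} and IV, its front is $X=\Gamma(t)$. Let $\phi$ be the inverse function of $X$, and let $\tilde w,h$ be the functions attached to $\phi$ by \eqref{wh}. Put $v=\tilde w-w$, with $w$ as in \eqref{ans}.

By III, $v$ and $h$ are rapidly decreasing. By II and IV, $v$ vanishes on $X=\Gamma(t)$ and at $t=0$. Lemma~\ref{link} gives
\[
v_t+v_{XXX}-(Gv)_X+3h_y+6h\tilde w_X=0,\qquad h_X=v_y,\qquad G=2(\tilde w^2+\tilde ww+w^2).
\]
Multiply by $Xv$ and integrate over $X>\Gamma(t)$, $y\in\T$. Since $\iint Xvh_y=-\iint Xhh_X$, integration by parts yields
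\begin{multline}
\frac12\frac d{dt}\iint Xv^2+\frac32\iint(v_X^2+h^2)+\frac\Gamma2\int_\T(v_X^2+3h^2)\Big|_{X=\Gamma}dy\\
=-\frac12\iint(G-XG_X)v^2-6\iint X\tilde w_X\,hv .
\end{multline}
Now $6|X\tilde w_Xhv|\le\frac32h^2+6X^2\tilde w_X^2v^2$. By Lemma~\ref{bvp}, the functions $G$, $XG_X$ and $X\tilde w_X$ are bounded on compact time intervals. As $X\ge\Gamma_0>0$, it follows that
\[
\frac d{dt}\iint Xv^2\le C\iint Xv^2 .
\]
Gronwall's inequality gives $v=0$. Then $h_X=0$, and so $h=0$.

Thus $\phi$ solves \eqref{lin}. The mean of $\phi-\phi_0$ in $y$ is a rapidly decreasing element of $\ker M=\operatorname{span}\{1,\phi_0\}$, and hence vanishes. By Lemma~\ref{modes}(i), the $k$th Fourier coefficient is $C_k(t)E(X,t;\kappa_k)$, and $\phi_t=A\phi$ makes $C_k$ constant. Condition IV fixes $C_k$ as in \eqref{sol}. Finally, $R$ is the initial value of $r$ on the front and so is positive. This proves (a) and completes the proof of Theorem~1. \qed

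\head{An Elementary Example}

For integer $\nu\ge0$, equation \eqref{P2} has a rational solution, expressed through Yablonskii--Vorob'ev polynomials \cite{CM}. It is the solution of Lemma~\ref{bvp} when $\gamma$ exceeds its real poles and $H=W(\gamma)$. For $\nu=1$ and $H=-1/\gamma$ one has $W=-1/z$, $P=z^2$ and $g=1+1/(\kappa z)$. With $f=\epsilon\cos\omega y$ and $\kappa=\sqrt{i\omega}$, the solution is
\begin{equation}
x=\frac{X^3}3+4\tau+\epsilon\re\Big[\frac{1+\kappa X}{1+\kappa\Gamma_0}\,e^{i\omega y-\kappa(X-\Gamma_0)+4\kappa^3t}\Big],\qquad r=\frac{\partial x}{\partial X}.
\end{equation}
By Theorem~1(b), the problem has a global solution precisely when $\omega|\epsilon|<\Gamma_0\,|1+\kappa\Gamma_0|$.

\section{An Extension to the Dym Hierarchy}

The member of order $N$ of the $2+1$-dimensional Dym hierarchy \cite{KO,OR} is, in zero-curvature form, the system
\begin{equation}\label{hier}
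\Big[\partial_y-r^2\partial_x^2,\ \ \partial_t-c_Nr^N\partial_x^N-\sum_{l=2}^{N-1}b_l\,\partial_x^l\Big]=0
\end{equation}
for $r,b_2,\dots,b_{N-1}$. Let $N\ge3$ be odd. The constant $c_N$ fixes the scale and direction of time, and is chosen so that $\delta_N=c_N\cos(N\pi/4)>0$. The case $N=3$, $c_3=-4$ gives \eqref{dym}.

The modified KdV equation of order $N$ is $M_t=[A_N,M]$, where $A_N=c_N(M^{N/2})_{\ge1}$ \cite{KO}. The operator $A_N$ annihilates constants. Its coefficient of $\partial^l$ is a differential polynomial in $w$, homogeneous of weight $N-l$ when $w$ and $\partial$ have weight one. The reduction $w=\tau^{-1/N}W(z)$, $z=X\tau^{-1/N}$ leads to the Painlev\'e II hierarchy. Let $W$ be a real smooth solution on $[\gamma,\infty)$, $\gamma>0$, such that for some $\nu>-1/2$
\begin{equation}\label{hyp}
\frac{d^l}{dz^l}\Big(W+\frac\nu z\Big)=O(z^{-2}),\qquad l=0,1,2,\dots
\end{equation}
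For every $N$ and every integer $\nu\ge0$ there is a rational solution with $W=-\nu/z+O(z^{-2})$ \cite{CM}. It satisfies these assumptions once $\gamma$ exceeds its real poles.

Define $P$ and $g$ by \eqref{P} and \eqref{jost}, and now put $\Gamma=\gamma\tau^{1/N}$, $n=(2\nu+1)/N$ and
\begin{equation}\label{EN}
\phi_0=\tau^n\Phi(z),\qquad r_0=\tau^{2\nu/N}P(z),\qquad
E=r_0^{1/2}e^{-\kappa X-c_N\kappa^N\tau}g(z,\kappa\tau^{1/N}),
\end{equation}
where $\Phi$ is a primitive of $P$, fixed in the proof below. The planar quantities $\bar r$ and $S_0$ are formed from $\phi_0$ as before.

\begin{theorem}
There is $\varepsilon>0$ with the following property. For every smooth real $f$ of zero mean with $\sum|k|^{1/2}|f_k|<\varepsilon$, formulae \eqref{rec}, \eqref{sol} and \eqref{EN} define a smooth solution of \eqref{hier} with $r>0$ in $x\ge S(y,t)=\phi(\Gamma(t),y,t)$, for all $t\ge0$. It satisfies {\rm III} and $S(y,0)=S_0(0)+f(y)$. On the front,
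\begin{equation}\label{bcN}
j_N=\frac{S_t}r-\frac\gamma N\,\tau^{1/N-1},\qquad
(r\partial_x)^l(r_x+q)=-2W^{(l)}(\gamma)\,\tau^{-(l+1)/N}\quad(l\ge0).
\end{equation}
Here $j_N$ is the flux in $(1/r)_t+\partial_xj_N=0$ that approaches $-\bar X_t$ as $x\to\infty$. Moreover, $|S-S_0|\le C\exp(-\delta_N\omega^{N/2}t)$.
\end{theorem}

\begin{proof}
The operator $\partial_t-A_N$ commutes with $M$, and $M\phi_0=0$. By homogeneity,
\[
(\partial_t-A_N)\phi_0=\tau^{n-1}(d_1+d_2\Phi)
\]
with constants $d_1,d_2$. Differentiation in $X$ and division by $r_0$ give
\[
\frac{d_2}\tau=\frac{2(\nu+zW)}{N\tau}-\frac{\partial_XA_N\phi_0}{r_0}.
\]
The last term is a differential polynomial in $w$ of weight $N$. By \eqref{hyp}, the right-hand side tends to $0$ as $X\to\infty$, so $d_2=0$. Since $n\neq0$, exactly one choice of the primitive $\Phi$ makes $d_1=0$.

As in Lemma~\ref{modes}, $ME=\kappa^2E$, $E$ does not vanish on the front, and $E_t/E\to-c_N\kappa^N$ as $X\to\infty$. The equation $ME=\kappa^2E$ and \eqref{hyp} give $\partial^lE/E\to(-\kappa)^l$ for all $l$. The lower coefficients of $A_N$ tend to zero, so $A_NE/E\to-c_N\kappa^N$. Thus $E_t-A_NE$ is a solution of $M\psi=\kappa^2\psi$ which is $o(E)$, and it vanishes.

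Since $\re(c_N\kappa_k^N)=\delta_N|k|^{N/2}$, estimate \eqref{est} holds with last factor $\exp(-\delta_N|k|^{N/2}t)$. Hence $\phi-\phi_0$ is smooth and rapidly decreasing, with $\phi_y=M\phi$ and $\phi_t=A_N\phi$. The same estimate gives the bound on $S-S_0$, and $|\phi_X/r_0-1|\le C\varepsilon<1$ for small $\varepsilon$.

The commuting operators $\partial_y-M$ and $\partial_t-A_N$ annihilate $1$ and $x=\phi$. In the variables $(x,y,t)$ they therefore contain no terms in $\partial_x$ or of order zero, and so take the form in \eqref{hier}. Finally, $j_N=-X_t$ and $r\partial_x=\partial$. Conditions \eqref{bcN} follow from \eqref{rq} and from $X=\Gamma(t)$ on the front.
\end{proof}

Uniqueness and the large-amplitude criterion of Theorem~1 are not claimed for $N\ge5$.

\medskip
Two remarks place these results in relation to \cite{RC}. First, the nonlocal term in the equation studied there contains $\partial_x^{-1}\partial_y\,p^{-1/2}$, whereas $r=p^{-1/2}$ in \eqref{dym} produces $\partial_x^{-1}\partial_y\,p^{1/2}$, as in \cite{KRA}. The reduced equation (2.10) of \cite{RC} is
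\[
\Pi'''=m\Pi^{-2}-n\xi\,\Pi^{-3}\Pi'+\delta^*\Pi^{-2}\Pi' ,
\]
with the profile here denoted by $\Pi(\xi)$. Multiplication by $\Pi$ and integration produce a term $\delta^*\ln\Pi$, where (2.11) of \cite{RC} has a constant. With $\chi=\Pi'$, $d\zeta=d\xi/\Pi$ and an integration constant $I$, one finds
\[
\chi_{\zeta\zeta}=\tfrac12\chi^3+\big((m-n)\zeta+I\big)\chi+m+\delta^*\chi\,(1+\ln\Pi).
\]
This substitution therefore leads to Painlev\'e II only when $\delta^*=0$. In that case the reduced equation is, after reflection of $x$, the one satisfied by the profile of $\bar r$, which is the case $f=0$ of Theorem~1.

Second, temporal modulation is not needed for the reduction, but it may be introduced freely. If $r$ solves \eqref{dym} and $\beta(t)>0$ is smooth, then $\hat r=\beta(t)\,r\big(x,y,\int_0^t\beta^3\big)$ satisfies
\[
\hat r_t+\hat r^3\hat r_{xxx}+\frac{3\beta^4}{\hat r}\Big(\hat r^2\,\partial_x^{-1}\frac{\hat r_y}{\hat r^2}\Big)_y=\frac{\dot\beta}{\beta}\,\hat r .
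\]
Theorem~1 carries over to each of these equations, with I--IV transformed accordingly. The choice $\beta=(t+a)^{-1/6}$ gives the transverse term the factor $(t+a)^{-2/3}$ considered in \cite{RC}.

\end{document}
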